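# Violation of the Fluctuation-Dissipation Theorem for quantum fast superdiffusion in a potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the quantum generalized Langevin equation in a nonconstant periodic or almost periodic potential of any height, at any positive temperature. We prove that the system returns to equilibrium unless the potential is periodic and the bath makes a free particle fast superdiffusive. In that case the total quasi-momentum is the only quantity remembered, the mean square velocity can fail to relax, and the motion is ballistic. The ballistic coefficient equals $(k_BT)^2$ times the Fisher information of the quasi-momentum. It is strictly positive, and we find its asymptotic form as $\hbar\to0$.

## 1 Introduction

The Fluctuation-Dissipation Theorem (FDT) ties the noise in a generalized Langevin equation (GLE) to its friction, and one expects this balance to produce equilibrium. Costa, Morgado, Lima and Oliveira [1] showed that it need not. For a free particle they identified a class of memories, called fast superdiffusive, for which the motion is ballistic and the mean square velocity does not reach its equilibrium value. As in [1], a violation of the FDT will mean this failure to relax. The linear theory has since been connected with Khinchin's theorem [2], and localized modes have been recognized as a second obstruction [3,4].

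Less is known with a nonlinear force. Classical mixing has been proved in confining potentials for a class of baths without spectral gaps [5]. Quantum return to equilibrium has been proved for small perturbations of a harmonic well [6–8]. In periodic potentials, classical simulations indicate that even low barriers turn ballistic motion into normal diffusion [9], while quantum superdiffusion has been studied through tight-binding models and duality [10]. To our knowledge, no necessary and sufficient condition for relaxation has been proved for this nonlinear problem.

In this letter we prove such a condition for the quantum GLE. The violation found in [1] survives every periodic potential, at exactly the same threshold, and it disappears in every almost periodic potential that is not periodic. The obstruction due to localized modes disappears in both cases. There is no small parameter, and the noise may be confined to an arbitrarily narrow band.

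The proof uses asymptotic fields, as in scattering approaches to equilibrium [11], and Bogoliubov's causal $S$-matrix [12]. Its main step is a uniqueness argument in the spirit of Reeh and Schlieder [13]. It shows that an operator commuting with the incoming and outgoing waves of one frequency band commutes with every observable.

## 2 Violation of the FDT

Set the particle mass and $\hbar$ equal to one, and let $\beta=1/k_BT\in(0,\infty)$. The velocity $v=\dot x$ obeys

$$\dot v(t)=-\int_0^t\Gamma(t-t')v(t')\,dt'-U'(x(t))+F(t),\qquad \Gamma(t)=\int\cos(\omega t)\,\rho(d\omega).\tag{1}$$

We make two assumptions throughout.

**(H1)** The noise spectrum $\rho$ is a finite positive measure on $(0,\infty)$. On some open interval it has a density bounded above and below by positive constants.

**(H2)** The potential $U$ is real and nonconstant, and $U,U',U''$ are uniformly almost periodic.

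Let $\Lambda\subset\mathbb R$ be the group generated by the Fourier frequencies of $U$. If $U$ has least period $a$, then $\Lambda=(2\pi/a)\mathbb Z$. Otherwise $\Lambda$ is dense. With a tilde denoting the Laplace transform, the total mass of particle and bath is

$$M=1+\lim_{z\downarrow0}\frac{\tilde\Gamma(z)}z=1+\int\frac{\rho(d\omega)}{\omega^2}.\tag{2}$$

Fast superdiffusion in the sense of [1] is the case $M<\infty$.

### The free motion

Define $R$ by $\tilde R(z)=1/(z+\tilde\Gamma(z))$. By the Herglotz representation, $R(t)=\int e^{i\omega t}d\sigma$, where $\sigma$ is an even probability measure with second moment $\Gamma(0)$. Letting $z\downarrow0$ in $z\tilde R$ and in $\tilde R/z$ gives

$$\sigma(\{0\})=1/M,\qquad \int\omega^{-2}d\sigma=\infty.\tag{3}$$

Fix an open interval $I$ whose closure lies in the interval of (H1). Near $iI$ the real part of $\tilde\Gamma$ is bounded below, so $\tilde R$ is bounded. Hence $\sigma$ has on $I$ the density $\sigma'=\operatorname{Re}\tilde\Gamma/(\pi|i\omega+\tilde\Gamma|^2)$. The $L^2$ bound for the Hilbert transform puts the boundary values of $\tilde\Gamma$ in $L^2(I)$. Thus $1/\sigma'\in L^1(I)$.

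We use the usual thermal solution of the free quantum GLE [14], written in normal modes. Let $\mathcal K$ be the real Hilbert space of functions with $f(-\omega)=\overline{f(\omega)}$ and norm

$$\|f\|^2=\int|f|^2\,\frac\omega2\coth\frac{\beta\omega}2\,d\sigma .$$

The position $x$ and the fields $v(f)$, which are linear in $f\in\mathcal K$, satisfy

$$[v(f),v(g)]=-\int\omega f\bar g\,d\sigma,\qquad [x,v(f)]=i\int f\,d\sigma .$$

The particle velocity is $v=v(1)$. The Weyl operators and the free equilibrium state are

$$W(k,f)=e^{i(kx+v(f))},\quad k\in\Lambda,\qquad \langle W(k,f)\rangle_0=\delta_{k,0}\,e^{-\|f\|^2/2}.$$

Thus the velocities are Gaussian and the position is uniformly distributed relative to the potential. Let $\mathcal A$ be the von Neumann algebra generated by these operators in the GNS representation, with cyclic vector $\Omega_0$. An initial state will mean a normal state on $\mathcal A$, that is, a density matrix in this representation.

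The free evolution $\tau^0_t$ sends $v(f)$ to $v(e^{i\omega t}f)$. In particular,

$$v_0(t)=v(e^{i\omega t}),\qquad x_0(t)=x+v(f_t),\qquad f_t=\frac{e^{i\omega t}-1}{i\omega}.$$

*The operators $e^{ikx_0(t)}$, $k\in\Lambda$, generate $\mathcal A$.* Indeed, up to a phase, $(e^{-ikx_0(t)}e^{ikx_0(t+r/n)})^n$ tends strongly to $e^{ikrv_0(t)}$ as $n\to\infty$. The functions $e^{i\omega t}$ are total in $\mathcal K$.

Ordered products of these generators have mean zero unless $\sum k_j=0$. In that case

$$\Big\langle\prod_je^{ik_jx_0(t_j)}\Big\rangle_0=\exp\sum_{j<l}k_jk_lK(t_l-t_j),\qquad K(t)=\int\frac{\cosh\frac{\beta\omega}2-\cos\omega(t-\frac{i\beta}2)}{2\omega\sinh\frac{\beta\omega}2}\,d\sigma.\tag{4}$$

The function $K$ is analytic in $0<\operatorname{Im}t<\beta$, grows at most quadratically, and satisfies $K(t+i\beta)=K(-t)$. Hence $\langle\cdot\rangle_0$ obeys the Kubo-Martin-Schwinger (KMS) condition, and $\Omega_0$ is separating for $\mathcal A$.

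When $M<\infty$, the zero mode gives the total momentum $P=Mv(1_{\{0\}})$. It has variance $M/\beta$, commutes with all $v(f)$, and satisfies $e^{-ikx}Pe^{ikx}=P+k$.

**Lemma 1.** *If $U$ has least period $a$ and $M<\infty$, the center $\mathcal Z$ of $\mathcal A$ consists of the bounded functions of $\Theta=e^{iaP}$. In all other cases it consists of the constants.*

*Proof.* The Hilbert space is the orthogonal sum of the sectors $\mathcal H_k$ spanned by the vectors $W(k,f)\Omega_0$. Suppose that a sector with $k\ne0$ contains a nonzero vector invariant under the free motion. Then some $W(k,f)\Omega_0$ has an invariant component. The modulus of its autocorrelation is

$$\exp\big(-\tfrac12\|kf_t+(e^{i\omega t}-1)f\|^2\big).$$

By the mean ergodic theorem, averages of the autocorrelation over long intervals tend to a positive number, uniformly in the position of the interval. So $\|f_t\|$ is bounded on a set of times with bounded gaps. Since $\|f_{t+t'}\|\le\|f_t\|+\|f_{t'}\|$, it is bounded for all $t$. But

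$$\|f_t\|^2\ge\frac2\beta\int\frac{1-\cos\omega t}{\omega^2}\,d\sigma,$$

and the time average of the right side diverges by (3). This is a contradiction.

A central operator $Z$ is fixed by any dynamics with a faithful normal KMS state [15]. Therefore $Z\Omega_0\in\mathcal H_0$. Averaging over the dual group of $\Lambda$ then shows that $Z$ belongs to the algebra generated by the $e^{iv(f)}$. The nonzero frequencies generate an Araki-Woods algebra, which has trivial center [16]. The zero mode, when present, contributes the tensor factor $L^\infty(P)$.

Thus $Z$ is constant if $M=\infty$, and is otherwise a function of $P$. Such a function commutes with all $e^{ikx}$ exactly when it is invariant under translation by $\Lambda$. For dense $\Lambda$ this forces it to be constant. ∎

### The motion in the potential

Since $U(x)$ is a bounded element of $\mathcal A$, the full dynamics is

$$\tau_t(A)=Y_t\,\tau_t^0(A)\,Y_t^*,\qquad \dot Y_t=iY_tU(x_0(t)),\qquad Y_0=1.$$

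Araki's perturbation theorem [15,17], which holds for bounded perturbations of any size, gives a faithful normal KMS state for $\tau$:

$$\langle A\rangle=\frac{N(A)}{N(1)},\qquad N(A)=\sum_{m\ge0}(-1)^m\!\!\int\limits_{0\le s_1\le\dots\le s_m\le\beta}\!\!\big\langle A\,U(x_0(is_1))\cdots U(x_0(is_m))\big\rangle_0\,ds.\tag{5}$$

The integrand is the analytic continuation of the real-time correlation, and is bounded by $\|A\|\,\|U\|_\infty^m$. This is our equilibrium state. We write $\Omega$ for its cyclic and separating vector, and $\tau_t(A)\Omega=e^{itL}A\Omega$. For a function $g$ of the position, $g(x(t))$ means $\tau_t(g(x))$.

For a real function $h$, define the unitary propagator $T_h$ by

$$\partial_tT_h(t_0,t)=iT_h(t_0,t)\big[U(x(t)+h(t))-U(x(t))\big],\qquad T_h(t_0,t_0)=1.$$

Duhamel's formula gives

$$\|T_h(t_0,t)-T_g(t_0,t)\|\le\|U'\|_\infty\Big|\int_{t_0}^t|h-g|\,dt'\Big|.\tag{6}$$

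For integrable $h$, the limits of $T_h$ at infinite times therefore exist in norm.

Conjugation by $e^{iv(f)}$ displaces the free trajectory:

$$e^{-iv(f)}x_0(t)e^{iv(f)}=x_0(t)+h_f(t),\qquad h_f(t)=-\int e^{-i\omega t}f\,d\sigma.$$

It follows that

$$Y_t\,e^{iv(f)}\,Y_t^*=e^{iv(f)}\,T_{h_f}(0,t),\tag{7}$$

because both sides solve the same differential equation in $t$. Taking $f=re^{i\omega t}$ and differentiating at $r=0$, we get

$$v(t)=v_0(t)-\int_0^tR(t-t')\,U'(x(t'))\,dt'.$$

This is the integrated form of (1), with the noise $F(t)=\dot v_0(t)+\int_0^t\Gamma(t-t')v_0(t')dt'$ of the free equation. So $\tau$ is the dynamics of the GLE.

### What survives at long times

Let $\mathcal B$ be the space of real functions whose Fourier transforms are smooth and compactly supported in $I\cup(-I)$. Since $1/\sigma'\in L^1(I)$, each $h\in\mathcal B$ equals $h_f$ for a unique $f\in\mathcal K$ supported there. Write $W_h=e^{iv(f)}$. By (7), the outgoing and incoming waves

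$$W_h^\pm=\lim_{t\to\pm\infty}\tau_t\tau^0_{-t}(W_h)=W_h\,T_h(0,\pm\infty)$$

exist and satisfy

$$\tau_t(W_h^\pm)=W^\pm_{h(\cdot-t)},\qquad (W_h^-)^*W_h^+=T_h(-\infty,\infty)=:S(h).\tag{8}$$

**Lemma 2.** *For $A\in\mathcal A$, every weak\* limit point $G$ of $\tau_t(A)$ as $t\to+\infty$ commutes with all $W^\pm_h$.*

*Proof.* Let $B=\prod_je^{ik_jx_0(t_j)}$. By (6) and (8),

$$\|[W_h^+,\tau_t(B)]\|\le2\|U'\|_\infty\int_t^\infty|h|\,dt'+\sum_j|k_j|\,|h(t_j+t)|.$$

This tends to zero as $t\to+\infty$. The corresponding bound for $W_h^-$ tends to zero as $t\to-\infty$.

Fix either sign, and let $W$ be the average of $\tau_{t'}(W_h^\pm)$ against a Gaussian in $t'$. Then $W$ is entire analytic for $\tau$, and $\|[W,\tau_t(B)]\|\to0$ in the same time direction. For $C\in\mathcal A$, the KMS condition gives

$$\langle C[W,Q]\rangle=(\eta,Q\Omega)\quad\text{for all }Q\in\mathcal A,\qquad \eta=\big(CW-\tau_{-i\beta}(W)C\big)^*\Omega.$$

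The vectors $B\Omega$ are total. So $(\eta,e^{itL}\psi)\to0$ for every $\psi$, in one time direction.

Taking $\psi=\eta$ and conjugating, we see that $(\eta,e^{itL}\eta)\to0$ in both directions. The same then holds for all $\psi$ in the closed span of the orbit of $\eta$. For $\psi$ orthogonal to that span the scalar product vanishes identically. Hence $(\eta,\tau_t(A)\Omega)\to0$ as $t\to+\infty$, for either sign.

Thus $\langle C[W,G]\rangle=0$ for all $C$, and faithfulness gives $[W,G]=0$. Letting the width of the Gaussian tend to zero completes the proof. ∎

The next step passes from one band to the whole system.

**Lemma 3.** *If $G\in\mathcal A$ commutes with all $W_h^\pm$, $h\in\mathcal B$, then $G\in\mathcal Z$.*

*Proof.* We use a classical uniqueness property:

(∗) A bounded function that vanishes on a half-line and is annihilated by $\mathcal B$ vanishes almost everywhere.

Indeed, its Fourier transform is the distributional boundary value of a function analytic in a half-plane. That boundary value vanishes on an interval, so the analytic function is zero by the reflection principle.

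By (8), $G$ commutes with $S(h)$ for all $h\in\mathcal B$. For $h,u\in\mathcal B$,

$$\frac d{d\epsilon}S(h+\epsilon u)\Big|_{\epsilon=0}=i\Big(\int u(t)J_h(t)\,dt\Big)S(h),$$

where

$$J_h(t)=T_h(-\infty,t)\,U'(x(t)+h(t))\,T_h(-\infty,t)^*.$$

We use this definition of $J_h$ for any integrable $h$. It depends only on the values of $h$ up to time $t$, and its norm is at most $\|U'\|_\infty$ however large $h$ is.

Fix a normal linear functional $\ell$, and put $d_h(t)=\ell([J_h(t),G])$. These functions are bounded uniformly in $h$. If $h\in\mathcal B$, then $d_h$ is annihilated by $\mathcal B$.

Now take the pulse $g=c\,1_{[0,1]}$, with $c\in\mathbb R$. By (∗) and the Hahn-Banach theorem, the restrictions of $\mathcal B$ are dense in $L^1(-\infty,1]$. Choose $h_n\in\mathcal B$ converging to $g$ in this space and almost everywhere on $(-\infty,1]$. No control of $h_n$ at later times is needed. By (6), $d_{h_n}(t)\to d_g(t)$ for almost every $t\le1$.

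Let $d$ be a weak\* limit point of $d_{h_n}$ in $L^\infty(\mathbb R)$. It is annihilated by $\mathcal B$, as is $d_0$. It equals $d_g$ on $(-\infty,1]$, and therefore equals $d_0$ on $(-\infty,0)$. Applying (∗) to $d-d_0$ gives $d=d_0$.

Hence $d_g=d_0$ on $(0,1)$, where both are continuous. Letting $t\downarrow0$, and recalling that $\ell$ is arbitrary, we obtain

$$[\,U'(x+c)-U'(x),\,G\,]=0\qquad\text{for all }c\in\mathbb R.$$

Multiply by $e^{-ikc}$, with $k\neq0$, and take the mean over $c$. The mean converges in norm and gives $ik\hat U(k)[e^{ikx},G]=0$, where $\hat U(k)$ is the Fourier coefficient of $U$. So $G$ commutes with $e^{ikx}$ for every $k\in\Lambda$.

By (8), the hypothesis on $G$ is invariant under $\tau$. Thus $G$ commutes with every $e^{ikx(t)}$. It then commutes with $Y_t$, since $\dot Y_t=iU(x(t))Y_t$. Finally, it commutes with the operators $e^{ikx_0(t)}=Y_t^*e^{ikx(t)}Y_t$, which generate $\mathcal A$. ∎

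Let $E$ be the conditional expectation onto $\mathcal Z$, defined by $\langle ZE(A)\rangle=\langle ZA\rangle$ for $Z\in\mathcal Z$. By Lemmas 2 and 3, each limit point $G$ of $\tau_t(A)$ is central. Since $\tau$ fixes the center, $\langle ZG\rangle=\langle ZA\rangle$, so $G=E(A)$. Weak\* compactness and Lemma 1 now give our first result.

**Theorem 1.** *Assume (H1) and (H2). For every initial state $\varphi$ and every $A\in\mathcal A$,*

$$\lim_{t\to\infty}\varphi(\tau_t(A))=\varphi(E(A)).\tag{9}$$

*If $U$ is not periodic, or if $M=\infty$, the limit is the equilibrium value $\langle A\rangle$. If $U$ has least period $a$ and $M<\infty$, the limit depends on $\varphi$ only through the distribution of the quasi-momentum $q=P \bmod 2\pi/a$.*

## 3 Ballistic Motion

It remains to show that the memory of $q$ is visible in the motion of the particle. For this we use the decomposition of a thermal state by winding number, familiar from dissipative rings [18]. In the formulas below, $n$ is any integer when $U$ is periodic and $M<\infty$. In all other cases only $n=0$ is used.

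For $0\le s\le\beta$ put $b(s)=2K(is)$. From (4),

$$b(s)=\frac2\beta\sum_{l\ne0}(1-\cos\nu_ls)\int\frac{d\sigma}{\nu_l^2+\omega^2},\qquad b'(s)=\int\frac{\sinh\omega(\frac\beta2-s)}{\sinh\frac{\beta\omega}2}\,d\sigma,$$

where $\nu_l=2\pi l/\beta$. In particular, $|b'|\le1$ and $b(0)=b(\beta)=0$. The Fourier coefficients in the sum are positive. So there is a continuous, $\beta$-periodic, centered Gaussian process $X$ with $X(0)=0$ whose increments have variance $b(|s-s'|)$.

Let $\mathbb E$ denote expectation over $X$ together with the mean over a starting point $\bar x\in\mathbb R$. Define

$$\gamma_n(s)=\bar x+X(s)-\frac{nas}\beta,\qquad Z_n(r)=\mathbb E\exp\Big(-\int_0^\beta U\big(\gamma_n(s)+\tfrac r2b'(s)\big)\,ds\Big).$$

We claim that

$$\langle\Theta^ne^{irv}\rangle=\exp\Big(-\frac{n^2a^2M}{2\beta}-\frac{nar}\beta-\frac{r^2}2\langle v^2\rangle_0\Big)\frac{Z_n(r)}{Z_0(0)}.\tag{10}$$

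The exponential prefactor is $\langle\Theta^ne^{irv}\rangle_0$. By the Gaussian rule, inserting $\Theta^ne^{irv}$ on the left in (4) multiplies the result by this prefactor and by

$$\exp\Big(-\sum_jk_j\big[nat_j/\beta+rK'(t_j)\big]\Big).$$

At $t_j=is_j$ we have $K'(is_j)=-ib'(s_j)/2$, and the right side of (4) becomes $\mathbb E\prod_je^{ik_j(\bar x+X(s_j))}$. The mean over $\bar x$ also enforces $\sum k_j=0$. Together these factors give

$$\mathbb E\prod_j\exp\Big(ik_j\big[\gamma_n(s_j)+\tfrac r2b'(s_j)\big]\Big).$$

Summing (5) proves (10) when $U$ is a trigonometric polynomial. Uniform approximation proves it in general.

We need two properties of $Z_n$. First, $U(\gamma_n(s))$ is $\beta$-periodic, and the mean over $\bar x$ makes the path stationary under shifts of $s$. Hence $\mathbb E[U'(\gamma_n(s))e^{-\int U(\gamma_n)}]$ does not depend on $s$. Since $\int_0^\beta b'\,ds=0$, we get $Z_n'(0)=0$. Second, differentiating twice gives

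$$\frac{|Z_n''(0)|}{Z_n(0)}\le\frac{\beta^2\|U'\|_\infty^2+\beta\|U''\|_\infty}4,$$

uniformly in $n$.

For $n=0$, (10) is a twice differentiable characteristic function. It shows that $\langle v^2\rangle<\infty$ and $\langle v\rangle=0$. For general $n$ it gives

$$\langle\Theta^n\rangle=e^{-n^2a^2M/2\beta}\,\frac{Z_n(0)}{Z_0(0)}>0,\qquad \langle\Theta^nv\rangle=\frac{ina}\beta\langle\Theta^n\rangle,\tag{11}$$

$$\frac{\langle\Theta^nv^2\rangle}{\langle\Theta^n\rangle}=-\Big(\frac{na}\beta\Big)^2+O(1)\qquad(n\to\infty).\tag{12}$$

The ratio $Z_n(0)/Z_0(0)$ lies between $e^{-\beta\delta}$ and $e^{\beta\delta}$, where $\delta=\sup U-\inf U$. In the periodic case with $M<\infty$, the equilibrium density of $q$ is therefore the smooth function

$$p(q)=\frac a{2\pi}\sum_n\langle\Theta^n\rangle e^{-inaq}.$$

We can now compute the two quantities studied in [1]. One is the growth of the displacement $y(t)=\int_0^tv(t')dt'$. The other is the ratio $\lambda^*$ of the final mean square velocity to its equilibrium value. We call an initial state *dominated* if $\varphi(A)\le C\langle A\rangle$ for some $C$ and all $A\ge0$.

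**Theorem 2.** *Assume (H1) and (H2). The limits*

$$\mathcal D=\lim_{t\to\infty}\langle v(t)v\rangle=\lim_{t\to\infty}\frac{\langle y^2(t)\rangle}{t^2},\qquad \lambda^*(\varphi)=\lim_{t\to\infty}\frac{\varphi(v^2(t))}{\langle v^2\rangle}$$

*exist, the last one for every dominated state $\varphi$.*

*(i) If $U$ is not periodic, or if $M=\infty$, then $\mathcal D=0$ and $\lambda^*(\varphi)=1$ for every dominated state.*

*(ii) If $U$ has least period $a$ and $M<\infty$, there are dominated states with $\lambda^*<1$ and others with $\lambda^*>1$. Moreover,*

$$\mathcal D=\frac1{\beta^2}\int_0^{2\pi/a}\frac{p'(q)^2}{p(q)}\,dq\;\ge\;\frac{a^2}{\beta^2}\exp\Big(-\frac{a^2M}\beta-2\beta\delta\Big)>0.\tag{13}$$

*Proof.* By Theorem 1, $e^{itL}$ converges weakly to the projection $\Pi$ onto the closure of $\mathcal Z\Omega$. Hence $\langle v(t)v\rangle\to\|\Pi v\Omega\|^2$. Integrating the correlation twice gives the same limit for $\langle y^2(t)\rangle/t^2$.

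For a dominated state,

$$\varphi\big(\tau_t(v^21_{|v|>N})\big)\le C\langle v^21_{|v|>N}\rangle .$$

The right side tends to zero as $N\to\infty$, independently of $t$. So (9) extends to $A=v^2$. When the center is trivial, these facts and $\langle v\rangle=0$ prove (i).

In case (ii), $q$ commutes with $v$. Let $j(q)$ and $e(q)$ be the conditional equilibrium means of $v$ and $v^2$. Then $\mathcal D=\int j^2p\,dq$. The second identity in (11) says that $jp$ and $-p'/\beta$ have the same Fourier coefficients, so

$$j(q)=-\frac{p'(q)}{\beta\,p(q)}.$$

This proves the equality in (13). The inequality follows from (11) and the Cauchy-Schwarz bound $\mathcal D\ge|\langle\Theta v\rangle|^2$.

Finally, $\lambda^*(\varphi)=\varphi(e(q))/\langle v^2\rangle$. If $e$ were constant, the ratio in (12) would not depend on $n$. Thus $e$ lies above its mean on a set of positive probability, and below it on another. Conditioning equilibrium on these sets gives the required states. ∎

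Conservation of quasi-momentum is elementary, and a conserved quantity gives a lower bound on $\mathcal D$ by the Mazur-Suzuki inequality [19]. Theorem 2 shows that this bound is an equality and never vanishes in case (ii). It also shows that no other mechanism produces ballistic motion. If $p$ is replaced by the Gaussian density of the free total momentum, the Fisher information formula gives $\beta\mathcal D=1/M$, the free value of [1].

### The classical limit

In case (ii), restore $\hbar$ by rescaling $x$ by $\sqrt\hbar$, and $U$ and $k_BT$ by $\hbar$. Then $\Theta=e^{iaP/\hbar}$, and (11) becomes

$$\langle\Theta^n\rangle=e^{-n^2a^2M/2\beta\hbar^2}\frac{Z_n(0)}{Z_0(0)},\qquad\langle\Theta^nv\rangle=\frac{ina}{\beta\hbar}\langle\Theta^n\rangle .$$

The variance of $X(s)$ is now at most $\beta\hbar^2$.

Let $\hbar\to0$ with $\beta$, $U$ and $\rho$ fixed, and let a bar denote the average over one period. The path $\gamma_0$ shrinks to a point, while $\gamma_1$ crosses one period at constant speed. Therefore $Z_0(0)\to\overline{e^{-\beta U}}$ and $Z_1(0)\to e^{-\beta\overline U}$.

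The ratio of $p$ to the uniform density tends uniformly to one. Apply Parseval's identity to $jp$ in $\mathcal D=\int(jp)^2/p\,dq$. The terms with $|n|\ge2$ are exponentially smaller than those with $n=\pm1$, so

$$\mathcal D\sim2\Big(\frac{ak_BT}\hbar\Big)^2\left(\frac{e^{-\beta\overline U}}{\overline{e^{-\beta U}}}\right)^2\exp\Big(-\frac{a^2Mk_BT}{\hbar^2}\Big).\tag{14}$$

The ballistic coefficient thus vanishes faster than any power of $\hbar$. This is consistent with the normal diffusion seen in the classical simulations [9].

### A band of noise

Consider the example of [1], in which $\rho$ has constant density $\rho_0$ on $(\omega_1,\omega_2)$ and vanishes elsewhere. It satisfies (H1), and

$$M=1+\rho_0\Big(\frac1{\omega_1}-\frac1{\omega_2}\Big).$$

The equation $\int\rho(d\omega')/(\omega^2-\omega'^2)=1$ always has a root above $\omega_2$. This root is an atom of $\sigma$, a localized mode of the kind discussed in [3,4]. The free correlation $R(t)$ therefore oscillates forever, even for the Debye spectrum $\omega_1=0$, and the final value theorem gives only its time average.

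Any potential satisfying (H2), however weak, removes these oscillations. For $\omega_1=0$ the system always returns to equilibrium. For $\omega_1>0$, the potential $U_0\cos x$, $U_0\neq0$, gives ballistic motion and a violation of the FDT at every height and temperature. Adding $\epsilon\cos(\sqrt2\,x)$, with any $\epsilon\ne0$, restores equilibrium.

## 4 Conclusion

For the quantum GLE under (H1) and (H2), three statements are equivalent: the mean square velocity fails to relax from some dominated state; the equilibrium motion is ballistic; the potential is periodic and $\int\omega^{-2}\rho(d\omega)<\infty$. The threshold that Costa et al. found for a free particle is thus exact in every nonconstant periodic potential. Equation (9) gives the final state, and (13) and (14) give the ballistic coefficient.

The argument gives no rate of convergence. In particular, when $\mathcal D=0$ it proves $\langle y^2(t)\rangle=o(t^2)$ without determining the diffusion exponent. It also requires $\hbar>0$, because the estimate (6) has no classical counterpart that is uniform in time. The classical problem with a finite noise band is not settled here.

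## References

[1] I. V. L. Costa, R. Morgado, M. V. B. T. Lima and F. A. Oliveira, Europhys. Lett. **63**, 173 (2003).

[2] L. C. Lapas, R. Morgado, M. H. Vainstein, J. M. Rubí and F. A. Oliveira, Phys. Rev. Lett. **101**, 230602 (2008).

[3] A. Dhar and K. Wagh, *Equilibration problem for the generalized Langevin equation*, arXiv:cond-mat/0604170.

[4] A. V. Plyukhin, *Nonergodic Brownian oscillator*, arXiv:2201.07694.

[5] V. Jakšić and C.-A. Pillet, Acta Math. **181**, 245 (1998).

[6] H. Maassen, J. Stat. Phys. **34**, 239 (1984).

[7] F. Fidaleo and C. Liverani, J. Stat. Phys. **97**, 957 (1999).

[8] M. Könenberg, *Return to equilibrium for an anharmonic oscillator coupled to a heat bath*, arXiv:1101.1188.

[9] P. Siegle, I. Goychuk, P. Talkner and P. Hänggi, Phys. Rev. E **81**, 011136 (2010).

[10] M. Sassetti, H. Schomerus and U. Weiss, *Subdiffusive and superdiffusive quantum transport and generalized duality*, arXiv:cond-mat/9512076; U. Weiss, *Quantum Dissipative Systems* (World Scientific).

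[11] D. W. Robinson, Commun. Math. Phys. **31**, 171 (1973).

[12] N. N. Bogoliubov and D. V. Shirkov, *Introduction to the Theory of Quantized Fields* (Interscience, 1959).

[13] H. Reeh and S. Schlieder, Nuovo Cimento **22**, 1051 (1961).

[14] G. W. Ford, J. T. Lewis and R. F. O'Connell, Phys. Rev. A **37**, 4419 (1988); H. Grabert, P. Schramm and G.-L. Ingold, Phys. Rep. **168**, 115 (1988).

[15] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, 2nd ed. (Springer, 1997), Secs. 5.3 and 5.4.

[16] H. Araki and E. J. Woods, J. Math. Phys. **4**, 637 (1963).

[17] H. Araki, Publ. RIMS Kyoto Univ. **9**, 165 (1973).

[18] F. Guinea, *Aharonov-Bohm oscillations of a particle coupled to dissipative environments*, arXiv:cond-mat/0112099; D. S. Golubev, G. Schön and A. D. Zaikin, *Low-temperature dephasing and renormalization in model systems*, arXiv:cond-mat/0208548. The latter discusses persistent currents of a free particle on a ring coupled to a gapped bath.

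[19] P. Mazur, Physica **43**, 533 (1969); M. Suzuki, Physica **51**, 277 (1971).
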